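\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\Gm{\Gamma}
\newcommand\Ld{\Lambda}
\newcommand\tG{\tilde G}
\newcommand\tGm{\tilde\Gamma}
\newcommand\EE{\mathbf{E}}
\newcommand\WW{\mathbf{W}}
\newcommand\ml{\mathsf{m}}
\newcommand\A{\mathcal{E}}
\newcommand\Hol{\mathcal{H}}
\newcommand\N{\mathcal{N}}
\newcommand\T{\mathcal{T}}
\newcommand\e{\varepsilon}
\newcommand\oh{\mathrm{O}}
\newcommand\im{\operatorname{Im}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\mat[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

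\begin{document}
\title{Higher order Maass forms from a Carleman estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Bruggeman and Diamantis on the size of spaces of higher
order Maass forms is given a short proof, based on one weighted
integration by parts.
\end{abstract}

\maketitle

\section{Introduction}
This note gives a short proof of the theorem of Bruggeman and
Diamantis \cite{BD} that, if exponential growth at the cusps is
permitted, there are as many Maass forms of higher order as the group
structure allows. All four versions of their theorem are proved: for
eigenfunctions and for holomorphic functions, on the upper half-plane
and on the universal covering group.

A function $f$ has \emph{order $q$} for a group $\Gm$ if
\[
f|(\gamma_1-1)\cdots(\gamma_q-1)=0\qquad
(\gamma_1,\ldots,\gamma_q\in\Gm)\,.
\]
Two examples of order $2$ motivate the subject. One is an Eisenstein
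series twisted by modular symbols. The other is the logarithm of the
Dedekind eta function, suitably lifted to the universal covering group.
In general, applying $q$ differences to a form of order $q+1$ produces
ordinary automorphic forms. The theorem says that these can be
prescribed freely, subject only to the relations in the group ring.

For smooth functions this is known through iterated integrals
(\cite{DS}) or partitions of unity (\cite{BD}; compare \cite{De}). The
difficulty is to satisfy a differential equation and a growth condition
as well. In \cite{BD} this is done with Fourier expansions of higher
order, estimates for parameter derivatives of Whittaker functions, two
auxiliary modules with conditions near the cusps, and the spectral
decomposition of $L^2(\Gm\backslash\PSL_2(\RR))$. The proof also uses an
explicit basis for the graded pieces of the group ring, and a separate
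descent from the covering group. None of these is needed below.

We follow a more direct plan, which is proposed in \cite[\S8.4]{BD}. It
is abandoned there because it requires $\omega-\lambda$, with $\omega$
the Casimir operator, to be surjective on automorphic functions of
exponential growth. The authors leave open whether that is true. For
functions of moderate growth the question has been studied by Casselman
\cite{Ca}, Bunke and Olbrich \cite{BO}, and Gerbelli-Gauthier and
Venkatesh \cite{GV}; in that setting cusp forms are an obstruction. That
exponential growth can remove such obstructions is familiar from the
surjectivity of the $\xi$-operator of Bruinier and Funke \cite{BF}.

Our main observation is that a simple sum over the cusps gives an
automorphic function $\varphi$ that has hyperbolic Laplacian at least $1$
and grows only linearly at the cusps. With the weight $e^{t\varphi}$,
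the raising and lowering operators are bounded below by a constant that
tends to infinity with~$t$. For large $t$ this constant dominates any
given $k$ and $\lambda$, and surjectivity follows by duality, whether or
not $\lambda$ is in the spectrum. The technique is the $L^2$-method of
H\"ormander \cite{Ho} and of Andreotti and Vesentini \cite{AV}. Deriving
a Carleman estimate for the Laplacian of a surface from estimates for
its two first order factors is also a known device; see \cite{DF,GT}.

\section{Structure of the paper}
In \S\ref{s:inv} we recall maximal perturbability and give a criterion
for a kernel to have this property. The theorems are stated in
\S\ref{s:maass} for the upper half-plane and in \S\ref{s:cover} for the
covering group, where they are also brought into a common form.
They are proved together in \S\ref{s:proof}.

No result of \cite{BD} is assumed. Besides the Riesz representation
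theorem we use interior regularity for elliptic operators, stated in the
proof of Lemma~\ref{l:reg}, and the standard facts on cusps collected in
Appendix~\ref{s:cusps}.

\section{Higher order invariants}\label{s:inv}
\subsection{Maximal perturbability}
Let $\Ld$ be a finitely generated group and $I$ the augmentation ideal
of $\CC[\Ld]$. The space $I/I^2$ is spanned by the $\gamma-1$ with
$\gamma$ in a generating set, so each $\CC[\Ld]/I^{q+1}$ has finite
dimension. For a right $\CC[\Ld]$-module $V$ and $q\geq1$ put
\[
V^{\Ld,q}=\{v\in V\;:\;v|\xi=0\text{ for all }\xi\in I^q\}\,.
\]
Thus $V^{\Ld,1}$ is the space $V^\Ld$ of invariants. Each
$v\in V^{\Ld,q+1}$ defines a linear map
\[
\ml_qv:I^q/I^{q+1}\longrightarrow V^\Ld\,,\qquad \xi\mapsto v|\xi\,,
\]
which vanishes precisely when $v\in V^{\Ld,q}$.

\begin{defn}[\cite{BD}]
The module $V$ is \emph{maximally perturbable} if, for all $q\geq1$,
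every linear map $I^q/I^{q+1}\to V^\Ld$ is of the form $\ml_qv$.
\end{defn}

Clearly $V$ is maximally perturbable if it has a maximally perturbable
submodule containing $V^\Ld$.

\subsection{A criterion for kernels}
The following lemma isolates the diagram chase of \cite[\S8]{BD}.

\begin{lem}\label{l:alg}
Let $P:V\to U$ be a homomorphism of $\CC[\Ld]$-modules. If $V$ is
maximally perturbable and $P(V^\Ld)=U^\Ld$, then $\ker P$ is maximally
perturbable.
\end{lem}

\begin{proof}
We first show that $P(V^{\Ld,q})=U^{\Ld,q}$ for all $q$. For $q=1$ this
is assumed. Suppose it holds for $q$, and let $u\in U^{\Ld,q+1}$. The
linear map $\ml_qu$ lifts through the surjection $V^\Ld\to U^\Ld$, and
the lift is $\ml_qv$ for some $v\in V^{\Ld,q+1}$. Then
$u-Pv\in U^{\Ld,q}=P(V^{\Ld,q})$, so $u\in P(V^{\Ld,q+1})$.

Now let $\mu:I^q/I^{q+1}\to(\ker P)^\Ld$ be linear, and write
$\mu=\ml_qv$ with $v\in V^{\Ld,q+1}$. Then $Pv\in U^{\Ld,q}$, so $Pv=Pw$
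for some $w\in V^{\Ld,q}$. The element $v-w$ of $\ker P$ satisfies
$\ml_q(v-w)=\mu$.
\end{proof}

\section{Maass forms}\label{s:maass}
From now on $\Gm$ is a cofinite discrete subgroup of $G=\PSL_2(\RR)$
that has cusps, $k\in2\ZZ$, and $\lambda\in\CC$. For each cusp $\kappa$
fix $g_\kappa\in G$ such that $g_\kappa\infty=\kappa$ and
$g_\kappa\mat1101g_\kappa^{-1}$ generates the stabiliser of $\kappa$
in~$\Gm$. The group $\Gm$ acts on functions on the upper half-plane
$\uhp$ by
\[
\bigl(F|_k\mat abcd\bigr)(z)=(cz+d)^{-k}\,F\Bigl(\frac{az+b}{cz+d}\Bigr)\,.
\]
We say that $F$ has \emph{exponential growth} if there is one $a\in\RR$
such that at each cusp $F(g_\kappa(x+iy))=\oh(e^{ay})$ as $y\to\infty$,
uniformly for $x$ in compact sets.

\subsection{General Maass forms}
Let $\A_k(\Gm,\lambda)$ be the $\Gm$-module of smooth functions $F$ of
exponential growth with $L_kF=\lambda F$, where
\[
L_k=-y^2(\partial_x^2+\partial_y^2)+iky\partial_x-ky\partial_y
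+\tfrac k2\bigl(1-\tfrac k2\bigr)\,.
\]

\begin{thm}[{\cite[Theorem 4.2]{BD}}]\label{t:1}
The $\Gm$-module $\A_k(\Gm,\lambda)$ is maximally perturbable.
\end{thm}

\subsection{Holomorphic forms}
Let $\A_k^{\mathrm{hol}}(\Gm)$ be the $\Gm$-module of holomorphic
functions of exponential growth, with the action $|_k$.

\begin{thm}[{\cite[Theorem 4.3]{BD}}]\label{t:2}
The $\Gm$-module $\A_k^{\mathrm{hol}}(\Gm)$ is maximally perturbable.
\end{thm}

\section{Maass forms on the universal covering group}\label{s:cover}
\subsection{The group and its Lie algebra}
Iwasawa coordinates $(z,\theta)$, with $z=x+iy$, identify the universal
covering group $\tG$ of $G$ with $\uhp\times\RR$. Left multiplication by
a lift of $\mat abcd$ is
\[
(z,\theta)\mapsto\Bigl(\frac{az+b}{cz+d},\,\theta-\arg(cz+d)\Bigr)\,,
\]
where the lift determines the argument within its class modulo~$\pi$.
The centre is generated by $\zeta:(z,\theta)\mapsto(z,\theta+\pi)$, and
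we write $n(b):(z,\theta)\mapsto(z+b,\theta)$. Let $\tGm$ be the inverse
image of $\Gm$ in $\tG$, acting on functions by
$(f|\gamma)(g)=f(\gamma g)$. Fix lifts $\tilde g_\kappa$ of the
$g_\kappa$. Any other admissible choice is of the form
$\tilde g_\kappa n(b)\zeta^m$.

The left-invariant differential operators are generated by the vector
fields
\[
\WW=\partial_\theta\,,\qquad
\EE^\pm=e^{\pm2i\theta}\bigl(\pm2iy\partial_x+2y\partial_y
\mp i\partial_\theta\bigr)\,.
\]
With the Casimir operator
$\omega=-y^2(\partial_x^2+\partial_y^2)+y\partial_x\partial_\theta$ they
satisfy
\begin{equation}\label{e:lie}
[\WW,\EE^\pm]=\pm2i\EE^\pm\,,\qquad
\EE^\pm\EE^\mp=-4\omega+\WW^2\mp2i\WW\,.
\end{equation}

\subsection{Forms of generalised weight}
A function $f$ on $\tG$ has \emph{strict weight} $k$ if $\WW f=ikf$, and
\emph{generalised weight} $k$ if $(\WW-ik)^nf=0$ for some~$n$. It has
\emph{exponential growth} if there is one $a\in\RR$ such that at each
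cusp $f(\tilde g_\kappa(z,\theta))=\oh(e^{ay})$ as $y\to\infty$,
uniformly for $x$ and $\theta$ in compact sets.

Among the smooth functions of generalised weight $k$ and exponential
growth, let $\tilde\A_k(\tGm,\lambda)$ consist of those with
$\omega f=\lambda f$, and $\Hol_k(\tGm)$ of those with $\EE^-f=0$.

\begin{thm}[{\cite[Theorems 6.5 and 6.8]{BD}}]\label{t:3}
The $\tGm$-modules $\tilde\A_k(\tGm,\lambda)$ and $\Hol_k(\tGm)$ are
maximally perturbable.
\end{thm}

\subsection{A common formulation}\label{s:common}
The map $F\mapsto y^{k/2}F(z)e^{ik\theta}$ identifies functions on $\uhp$
with functions of strict weight $k$ on $\tG$, on which $\zeta$ acts
trivially. It turns $|_k$ into left translation, $L_k$ into $\omega$,
and holomorphy into the equation $\EE^-f=0$. It respects exponential
growth, since $\im g_\kappa z\asymp y^{\pm1}$ for bounded $x$ and
large~$y$. We may therefore make two independent choices.
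\begin{itemize}
\item Either $\Ld=\Gm$ and ``weight'' means strict weight, or $\Ld=\tGm$
and ``weight'' means generalised weight.
\item Either $(P,k')=(\omega-\lambda,k)$ or $(P,k')=(\EE^-,k-2)$.
\end{itemize}
Then $P$ maps weight $k$ to weight $k'$. The four modules in the
theorems are the four instances of the $\Ld$-module
\[
\N=\{f\in C^\infty(\tG)\text{ of weight $k$ and exponential growth}
\;:\;Pf=0\}\,.
\]
In every case an \emph{invariant} function of even weight has strict
weight. Indeed, a function of generalised weight $k$ is $e^{ik\theta}$
times a polynomial in $\theta$, and invariance under $\zeta$ makes this
polynomial periodic, hence constant in~$\theta$.

\section{Proofs of Theorems \ref{t:1}, \ref{t:2} and \ref{t:3}}
\label{s:proof}
Call $f\in C^\infty(\tG)$ \emph{tame} if $Df$ has exponential growth for
every left-invariant differential operator $D$. The rate may depend
on~$D$. The tame functions of weight $k$ form a $\Ld$-module $\T_k$, and
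$\T_0\cdot\T_k\subset\T_k$ by the Leibniz rule. We shall apply
Lemma~\ref{l:alg} to $P:\T_k\to\T_{k'}$.

\subsection{Two sums over the cusps}
Put $y_\kappa(z)=\im g_\kappa^{-1}z$, and view it also as a function on
$\tG$ independent of~$\theta$. We have
$y_{\gamma\kappa}(\gamma z)=y_\kappa(z)$ for $\gamma\in\Gm$. By
Lemma~\ref{l:cusps} there is $\e\in(0,\frac12]$ such that the sets
$\{y_\kappa\geq2\e\}$ cover~$\uhp$. Choose a smooth function
$\chi\geq0$ equal to $0$ on $(0,\e]$ and to $1$ on $[2\e,\infty)$. Let
$h\geq0$ be the solution of $y^2h''=\chi$ that vanishes on $(0,\e]$.
Since $h'$ increases to a finite positive limit, $h(y)\asymp y$ for
$y\geq1/\e$. Summing over all cusps, define
\[
\sigma=\sum_\kappa\chi(y_\kappa)\,,\qquad
\varphi=\sum_\kappa h(y_\kappa)\,.
\]
The sums are locally finite, so $\sigma$ and $\varphi$ are smooth and
invariant. Since $\omega$ commutes with left translations,
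\begin{equation}\label{e:sub}
-\omega\varphi=\sigma\geq1\,.
\end{equation}
Where $y_\kappa>1/\e$, all other $y_{\kappa'}$ are less than $\e$ by
Lemma~\ref{l:cusps}~i). Only one term then survives in each sum, and
\begin{equation}\label{e:high}
\sigma=1\,,\qquad\varphi\asymp y_\kappa\qquad
\text{on }\{y_\kappa>1/\e\}\,.
\end{equation}

\subsection{Higher order invariants in tame functions}
We adapt the construction by partitions of unity in \cite[\S8.3]{BD}.
Working with values in the group ring avoids any choice of basis for
$I^q/I^{q+1}$.

\begin{prop}\label{p:tame}
The $\Ld$-module $\T_k$ is maximally perturbable.
\end{prop}

\begin{proof}
Fix $q$, and let $A=\CC[\Ld]/I^{q+1}$. Write $[\gamma]$ for the image in
$A$ of $\gamma\in\tGm$, and put
\[
[\gamma]^s=\sum_{j=0}^q\binom sj([\gamma]-1)^j\qquad(s\in\RR)\,.
\]
This is a polynomial in $s$, it is congruent to $1$ modulo $I$, and
$[\gamma]^{s+1}=[\gamma][\gamma]^s$.

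Choose a representative $\nu$ of each orbit of cusps. Its stabiliser in
$\tGm$ is generated by $\zeta$ and
$\tau_\nu=\tilde g_\nu n(1)\tilde g_\nu^{-1}$. For $\kappa=\gamma\nu$
define $M_\kappa:\tG\to A$ by
\begin{equation}\label{e:Mk}
M_\kappa\bigl(\gamma\tilde g_\nu(z,\theta)\bigr)
=[\gamma]\,[\tau_\nu]^x\,[\zeta]^{\theta/\pi}\,.
\end{equation}
Replacing $\gamma$ by $\gamma\tau_\nu$ or $\gamma\zeta$ has the same
effect, on either side, as increasing $x$ by $1$ or $\theta$ by~$\pi$.
So $M_\kappa$ does not depend on the choice of $\gamma$, and
$M_{\delta\kappa}(\delta g)=[\delta]M_\kappa(g)$ for $\delta\in\tGm$. The
smooth function
\[
M=\sigma^{-1}\sum_\kappa\chi(y_\kappa)\,M_\kappa
\]
therefore satisfies
\begin{equation}\label{e:M}
M(\delta g)=[\delta]\,M(g)\,,\qquad M(g)\equiv1\bmod I\,.
\end{equation}
It has weight $0$: we have $\WW^{q+1}M=0$, and $\WW M=0$ if $\Ld=\Gm$,
because then $[\zeta]=1$. For $y>1/\e$ the function
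$M(\tilde g_\kappa(z,\theta))=M_\kappa(\tilde g_\kappa(z,\theta))$ is a
polynomial in $x$ and~$\theta$. Its left-invariant derivatives are
polynomials in $x$, $y$, $\theta$ and $e^{\pm2i\theta}$, hence
$\oh(e^y)$ for bounded $x$ and $\theta$. Thus the coordinates of $M$ in
a basis of $A$ lie in~$\T_0$.

Given a linear map $\mu:I^q/I^{q+1}\to\T_k^\Ld$, extend it linearly to
$A$ and put
\[
f(g)=\mu\bigl(M(g)\bigr)(g)\,.
\]
This is a finite sum of coordinates of $M$ multiplied by elements of
$\T_k^\Ld$, so $f\in\T_k$. As the values of $\mu$ are invariant,
\eqref{e:M} gives $(f|\xi)(g)=\mu(\xi M(g))(g)$ for all
$\xi\in\CC[\Ld]$. If $\xi\in I^q$, then $\xi M(g)=\xi$ in $A$, so
$f|\xi=\mu(\xi)$. Hence $f\in\T_k^{\Ld,q+1}$ and $\ml_qf=\mu$.
\end{proof}

\subsection{Surjectivity on invariants}
Invariant functions live on the manifold
$X=\tGm\backslash\tG=\Gm\backslash G$, which has finite volume for the
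Haar measure $y^{-2}dx\,dy\,d\theta$. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the inner product and norm of $L^2(X)$. The formal
adjoint of $\EE^\pm$ is $-\EE^\mp$, and $\omega$ is formally
self-adjoint. By \eqref{e:high} and Lemma~\ref{l:cusps}~iii), a
continuous function $f$ on $X$ of exponential growth satisfies
\begin{equation}\label{e:L2}
e^{-t\varphi}f\in L^2(X)\qquad\text{for all large }t\,.
\end{equation}

The following Carleman estimate is the main step.

\begin{lem}\label{l:carl}
If $v\in C_c^\infty(X)$ has strict weight $m$ and $t\geq0$, then
\[
\|e^{t\varphi}\EE^\pm v\|^2\geq(8t\pm4m)\,\|e^{t\varphi}v\|^2\,.
\]
\end{lem}

\begin{proof}
The operator $T=e^{t\varphi}\EE^\pm e^{-t\varphi}
=\EE^\pm-t(\EE^\pm\varphi)$ has formal adjoint
$T^*=-\EE^\mp-t(\EE^\mp\varphi)$. By \eqref{e:lie} and \eqref{e:sub},
\[
T^*T-TT^*=[\EE^\pm,\EE^\mp]
+t\,\bigl(\EE^+\EE^-\varphi+\EE^-\EE^+\varphi\bigr)
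=\mp4i\WW+8t\sigma\,.
\]
For $w=e^{t\varphi}v$ we obtain
\[
\|Tw\|^2=\|T^*w\|^2+\bigl((8t\sigma\pm4m)w,w\bigr)
\geq(8t\pm4m)\|w\|^2\,.\qedhere
\]
\end{proof}

Next we pass from $L^2$-bounds to pointwise bounds.

\begin{lem}\label{l:reg}
Let $u$ be a function on $X$ of strict weight $k$ with
$e^{-t\varphi}u\in L^2(X)$ for some $t\geq0$. If $Pu\in\T_{k'}^\Ld$ in
the sense of distributions, then $u\in\T_k^\Ld$.
\end{lem}

\begin{proof}
Write $u=U(z)e^{ik\theta}$. Then $P$ acts on $U$ as one of the elliptic
operators
\[
Q=-y^2(\partial_x^2+\partial_y^2)+iky\partial_x-\lambda\,,\qquad
Q=-4iy\partial_{\bar z}-k\,.
\]
Let $B_0$ be the closed hyperbolic disc of radius $1$ about~$i$.
Interior elliptic regularity and the Sobolev inequality (\cite{Ta},
Chap.~5, \S11, and Chap.~4) give the following. If $QU$ is smooth, then
so is $U$, and the derivatives of $U$ at $i$ of order at most $n$ are
$\ll_{Q,n}\|U\|_{L^2(B_0)}+\|QU\|_{C^{n+1}(B_0)}$.

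Let $B\subset G$ be the compact set of points above $B_0$. Apply this
estimate to the left translates of~$u$. For each left-invariant $D$ we
obtain finitely many left-invariant $D_j$ such that
\begin{equation}\label{e:ell}
|Du(g)|\ll\|u\|_{L^2(gB)}+\sum_j\sup_{gB}|D_jPu|\qquad(g\in G)\,,
\end{equation}
with a constant independent of~$g$.

Take $g=g_\kappa(x+iy,\theta)$ with $y$ large. Then $g_\kappa^{-1}gB$
lies above the rectangle $|x'-x|\leq2y$, $y/3\leq y'\leq3y$. Cut this
rectangle into $\oh(y)$ vertical strips of width at most~$1$. The part of
$gB$ corresponding to each strip maps injectively to $X$, and
$\varphi\ll y$ there by \eqref{e:high}. So the first term on the right
of \eqref{e:ell} is $\ll y^{1/2}e^{Cty}\|e^{-t\varphi}u\|$ for a
constant~$C$. Each $D_jPu$ is invariant, so its bound $\oh(e^{ay'})$,
where we may take $a\geq0$, is uniform in $x'$. The second term is
therefore $\oh(e^{3ay})$. Neither $C$ nor $a$ depends on $\kappa$, so
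$Du$ has exponential growth.
\end{proof}

\begin{prop}\label{p:surj}
The map $P:\T_k^\Ld\to\T_{k'}^\Ld$ is surjective.
\end{prop}

\begin{proof}
Let $v$ range over the functions of strict weight $k'$ in
$C_c^\infty(X)$, and let $P^*$ be the formal adjoint of~$P$. We claim
that, for all large $t$ and all $v$,
\begin{equation}\label{e:apriori}
\|e^{t\varphi}v\|\leq\|e^{t\varphi}P^*v\|\,.
\end{equation}
If $P=\EE^-$, then $P^*=-\EE^+$ and Lemma~\ref{l:carl} applies directly.
If $P=\omega-\lambda$, then \eqref{e:lie} gives
$P^*v=-\frac14\EE^+\EE^-v+cv$ with
$c=\frac k2(1-\frac k2)-\bar\lambda$. Applying the lemma to $\EE^-v$ and
then to $v$, we find for large $t$
\[
\|e^{t\varphi}P^*v\|\geq
\Bigl(\tfrac14\sqrt{(8t+4k-8)(8t-4k)}-|c|\Bigr)\,\|e^{t\varphi}v\|\,,
\]
and the claim follows.

Given $f\in\T_{k'}^\Ld$, choose $t$ so that \eqref{e:L2} and
\eqref{e:apriori} hold. Then
\[
|(v,f)|\leq\|e^{-t\varphi}f\|\;\|e^{t\varphi}P^*v\|\,.
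\]
So $e^{t\varphi}P^*v\mapsto(v,f)$ is a well-defined bounded linear form
on a subspace of the weight $k$ part of $L^2(X)$. By the Riesz theorem
there is $w\in L^2(X)$ of strict weight $k$ with
$(e^{t\varphi}P^*v,w)=(v,f)$ for all~$v$. Put $u=e^{t\varphi}w$. The
distribution $Pu-f$ has weight $k'$ and is orthogonal to all test
functions of that weight, so it vanishes. By Lemma~\ref{l:reg},
$u\in\T_k^\Ld$.
\end{proof}

\subsection{Higher order Maass forms}
\begin{proof}[Proof of Theorems \ref{t:1}, \ref{t:2} and \ref{t:3}]
By Propositions \ref{p:tame} and \ref{p:surj} and Lemma \ref{l:alg}, the
kernel of $P:\T_k\to\T_{k'}$ is maximally perturbable. It is a submodule
of $\N$, and it contains $\N^\Ld$ by \eqref{e:L2} and
Lemma~\ref{l:reg}. Hence $\N$ is maximally perturbable.
\end{proof}

\begin{rmk}
For $P=\omega-\lambda$ and $D=1$, the sum in \eqref{e:ell} can be
replaced by $\sup_{gB}|Pu|$, because the Sobolev space $H^2$ in two
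variables embeds in~$C^0$. So every smooth invariant function of weight
$k$ and exponential growth is $(\omega-\lambda)u$ for a function $u$ of
the same kind, with no hypothesis on derivatives. This answers the
question in \cite[\S8.4]{BD}.
\end{rmk}

\begin{rmk}
As in \cite{BD}, our group $\tGm$ contains the centre. The proof also
applies to any subgroup $\Ld$ of finite index in $\tGm$ with image~$\Gm$.
Such a group contains a power of $\zeta$, so its invariants of even
weight are those of $\tGm$, and only \eqref{e:Mk} must be changed. Take
two generators $\tau_1,\tau_2$ of the stabiliser of $\nu$ in $\Ld$. They
translate $(x,\theta)$ by vectors forming a basis of $\RR^2$. Use
$[\gamma][\tau_1]^{s_1}[\tau_2]^{s_2}$, where $(s_1,s_2)$ are the
coordinates of $(x,\theta)$ in this basis.
\end{rmk}

\appendix
\section{Horodiscs at the cusps}\label{s:cusps}
For completeness we record the standard facts used above.

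\begin{lem}\label{l:cusps}
The functions $y_\kappa$ have the following properties.
\begin{enumerate}
\item[i)] $y_\kappa y_{\kappa'}\leq1$ if $\kappa\neq\kappa'$.
\item[ii)] For each $r>0$ the sets $\{y_\kappa\geq r\}$ form a locally
finite family in~$\uhp$.
\item[iii)] There are finitely many orbits of cusps, and for each $Y$ the
set on which all $y_\kappa\leq Y$ is compact modulo~$\Gm$.
\item[iv)] For small $r>0$ the sets $\{y_\kappa\geq r\}$ cover $\uhp$.
\end{enumerate}
\end{lem}

\begin{proof}
By Shimizu's lemma \cite{Sh}, a discrete group containing $\mat1101$ has
no element whose lower left entry has absolute value in $(0,1)$. Let
$c\neq0$ be the lower left entry of $g=g_{\kappa'}^{-1}g_\kappa$. That of
$g\mat1101g^{-1}\in g_{\kappa'}^{-1}\Gm g_{\kappa'}$ is $-c^2$. So
$|c|\geq1$ and $\im gz\leq1/y$, which is~i).

If $\{y_\kappa\geq r\}$ meets a given compact set, then $\{y_\kappa>1\}$
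contains a disc of radius $1$ within a bounded distance of that set.
These discs are disjoint by~i), so their number is finite. This is~ii).

Part iii) is the decomposition of a fundamental domain into a compact
part and cuspidal zones (\cite[Chap.~2]{Iw}). Part iv) follows from it
with $Y=1$, since any one $y_\kappa$ has a positive minimum on a compact
set.
\end{proof}

\end{document}
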